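\documentclass{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\def \A{\mathcal{A}}
\def \E{\mathcal{E}}
\def \J{\mathcal{J}}
\def \C{\mathbb{C}}
\def \la{\lambda}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Spectra of Complete Uniform Hypergraphs]{The Spectra of Complete Uniform Hypergraphs and Perturbations of the All-Ones Tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 05C65, 15A18; Secondary 13P15, 15A69}

\keywords{Complete hypergraph, adjacency tensor, characteristic polynomial, resultant, eigenvalue distribution}

\begin{abstract}
Let $K_n^m$ be the complete $m$-uniform hypergraph on $n$ vertices, and let $d=m-1$.
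Cooper and Dutle asked for its spectrum when $m>3$.
It is shown that the eigenvalues other than $(-1)^d$ come from the specializations of one absolutely irreducible polynomial of degree $d!(1+\frac12+\cdots+\frac1d)$.
As $n\to\infty$ they split into $d$ layers: the $j$-th layer has about $d^n/j$ members, and their typical modulus is $n^{\theta_j}$, where $\theta_j$ is $\frac12+\frac{j}{m-j}$, $1$ or $\frac{j}{2(m-j)}$ according as $j$ lies in the first, second or last third of $[0,m]$.
We also prove a Weyl-type inequality for perturbations of the all-ones tensor.
It shows that for every $m\ge3$ the spectra of complete and of dense random hypergraphs match that of a scaled all-ones tensor up to $o(n^{m-1})$, multiplicities included, as conjectured by Cooper.
\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be an $m$-uniform hypergraph on the vertex set $[n]:=\{1,\ldots,n\}$, and write $d:=m-1$ throughout.
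A complex number $\la$ is an {\it eigenvalue} of $G$ if the system
\[
\sum_{e\in E(G):\, i\in e}\ \prod_{l\in e\setminus\{i\}}x_l=\la x_i^{d},\quad i\in[n],
\]
has a nonzero complex solution \cite{CD,Lim,Qi}.
The eigenvalues are the roots of a resultant, the {\it characteristic polynomial} of $G$, and there are $nd^{n-1}$ of them when counted with multiplicity.

The complete graph has the simple eigenvalue $n-1$, and all its other eigenvalues equal $-1$.
For the complete $m$-uniform hypergraph $K_n^m$ the situation is much less clear.
Cooper and Dutle \cite{CD} described the set of eigenvalues for $m=3$, and the first open problem of their paper asks for the spectrum when $m>3$ and for the multiplicities when $m=3$.
Zheng \cite{Zh} found the latter, and also simplified the computation for $m=4$ and a given $n$; see \cite[Section 4]{SB}.
Bus\'e and Karasoulou \cite{BK} decomposed the resultant of any $S_n$-equivariant system into smaller resultants indexed by partitions of $n$.
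Their theorem applies to $K_n^m$, but it does not say whether the factors split further or where their roots lie.

A natural model for $K_n^m$ is the all-ones tensor $\J$, whose spectrum was found in \cite{CD2}.
Cooper \cite{Co} conjectured a Weyl-type inequality, with the aim of showing that the spectra of complete and random hypergraphs are close to that of a multiple of $\J$.
He proved that the sets of eigenvalues of $K_n^m$ and $\J/d!$ are at distance $o(n^d)$ for $m\le3$, disregarding multiplicities.
Is the same true for all $m$, and with multiplicities?
And what is the size of the eigenvalues that are invisible at the scale $n^d$?

In order to answer these questions, we work with a polynomial that does not depend on $n$.
For $\nu,y\in\C^d$ define $a_j(y)$ and $a_j^\nu(y)$ by
\begin{equation}\label{adef}
\prod_{l=1}^d(1-y_lz)=\sum_{j\ge0}a_j(y)z^j,\qquad \prod_{l=1}^d(1-y_lz)^{\nu_l}=\sum_{j\ge0}a_j^\nu(y)z^j.
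\end{equation}
Let $H_j=1+\frac12+\cdots+\frac1j$, $H_0=0$, and $N=d!H_d$.

\begin{definition}\label{Rdef}
The {\it reduced polynomial} of uniformity $m$ is
\[
R_\nu(c)=\frac{\Res(ca_1-a_1^\nu,\ldots,ca_d-a_d^\nu)}{\Res(a_1,\ldots,a_d)}\in\mathbb{Q}[\nu_1,\ldots,\nu_d,c],
\]
where the resultants are taken with respect to $y$. It is monic of degree $N$ in $c$.
\end{definition}

The paper has two parts.
In the first we write the characteristic polynomial of $K_n^m$ as a product of the $R_\nu$.
This formula is in essence a case of \cite{BK}, and we give a short direct proof of the form that we need.
We then prove that the reduced polynomial is irreducible, so that the formula has no further factorization valid for all $\nu$.
The main result, Theorem \ref{layers}, locates the roots.
Up to $o(d^n)$ exceptions, the eigenvalues different from $(-1)^d$ form $d$ layers, the $j$-th of which has $d^n/j$ members and typical modulus $n^{\theta_j}$, where
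\begin{equation}\label{theta}
\theta_j=\begin{cases}
\frac12+\frac{j}{m-j}, & \mbox{if } j<\frac m3;\\[2pt]
1, & \mbox{if } \frac m3\le j\le\frac{2m}3;\\[2pt]
\frac{j}{2(m-j)}, & \mbox{if } j>\frac{2m}3.
\end{cases}
\end{equation}
For $m\ge4$ only the top layer has a counterpart in the spectrum of $\J$.
In the second part we prove a Weyl-type inequality in which one of the two tensors is $\J$, and deduce the comparison that Cooper sought for complete and random hypergraphs of every uniformity.

\section{Preliminaries}
\subsection{Notions}
We fix $m\ge3$. Implied constants may depend on $m$.
We write $f\asymp g$ if $f=O(g)$ and $g=O(f)$, and $f\ll g$ if $f=o(g)$.

A complex tensor $\A=(a_{i_1\ldots i_m})$ of order $m$ and dimension $n$ defines $n$ forms
\[
(\A x^{d})_i=\sum_{i_2,\ldots,i_m}a_{ii_2\ldots i_m}x_{i_2}\cdots x_{i_m},\quad i\in[n].
\]
Its characteristic polynomial $\varphi_\A(\la)$ is the resultant of the forms $\la x_i^d-(\A x^d)_i$. It is monic of degree $nd^{n-1}$, and eigenvalues are always counted with their multiplicities as its roots.
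The {\it adjacency tensor} $\A(G)$ has entry $1/d!$ when $\{i_1,\ldots,i_m\}$ is an edge of $G$, and entry $0$ otherwise.
All entries of $\J$ equal $1$. We put
\[
\|\A\|=\max\{\|\A x^d\|_\infty: x\in\C^n,\ \|x\|_\infty\le1\}.
\]

\subsection{Resultants}
Let $f_1,\ldots,f_r$ be forms in $r$ variables of positive degrees $d_1,\ldots,d_r$, and let $D=d_1\cdots d_r$.
We use the following standard facts; see \cite[Chapter 3]{CLO} and \cite[Section 5]{Jou}.

\begin{enumerate}
\item[(R1)] $\Res(f_1,\ldots,f_r)$ is an absolutely irreducible polynomial in the coefficients, homogeneous of degree $D/d_i$ in those of $f_i$. It vanishes exactly when the forms have a common nonzero zero, and $\Res(x_1^{d_1},\ldots,x_r^{d_r})=1$.

\item[(R2)] It does not change if we add to $f_i$ a form of degree $d_i$ from the ideal of the other forms.

\item[(R3)] It is multiplicative in each $f_i$. A linear substitution $M$ multiplies it by $(\det M)^D$, and a permutation of the forms changes at most its sign.

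\item[(R4)] If $f_1,\ldots,f_s$ involve only $x_1,\ldots,x_s$, and a bar denotes setting these variables equal to zero, then
\[
\Res(f_1,\ldots,f_r)=\Res(f_1,\ldots,f_s)^{d_{s+1}\cdots d_r}\Res(\bar f_{s+1},\ldots,\bar f_r)^{d_1\cdots d_s}.
\]
\end{enumerate}

The next lemma is well known, and we include the argument.

\begin{lemma}\label{generic}
For a dense set of tensors, every eigenvalue is simple and has only one eigenvector up to a scalar.
\end{lemma}

\begin{proof}
By (R1), $\varphi_\A(\la)$ is irreducible as a polynomial in $\la$ and the entries of $\A$. So its discriminant in $\la$ is not identically zero.
Suppose that a system of $n$ forms of degree $d$ has two non-proportional zeros $u,v$.
The systems vanishing at $u$ and those vanishing at $v$ are two linear spaces that contain the given system and together span the space of all systems.
The resultant vanishes on both, so its gradient vanishes at the given system.
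Hence an eigenvalue with two non-proportional eigenvectors is a multiple root of $\varphi_\A$.
\end{proof}

\subsection{Symmetric functions}
For $\nu,y\in\C^d$ let $p_i(y)=\sum_l y_l^i$ and $p_i^\nu(y)=\sum_l\nu_ly_l^i$.
Logarithmic differentiation of (\ref{adef}) gives Newton's identities
\begin{equation}\label{newton}
ia_i=-\sum_{l=1}^ip_la_{i-l},
\end{equation}
and the same identities for $a^\nu,p^\nu$.
So there are polynomials $P_i,Q_i$ with
\[
p_i=P_i(a_1,\ldots,a_i),\qquad a_i=Q_i(p_1,\ldots,p_i),
\]
and the same polynomials relate $p^\nu$ and $a^\nu$.
They are homogeneous of weight $i$ when the $l$-th argument has weight $l$.
Their linear parts are $-ia_i$ and $-p_i/i$, and their other terms are products of at least two arguments.

We shall use the following consequence of Vandermonde's determinant.
If $y$ has exactly $\ell$ distinct nonzero coordinates and $r\le d$, then the matrix $(y_l^i)_{i\in[r],\,l\in[d]}$ has rank $\min\{r,\ell\}$.
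Moreover, if all $\nu_l>0$ and $y\ne0$, then
\begin{equation}\label{vand}
p_1^\nu(y)=\cdots=p_r^\nu(y)=0\quad\mbox{implies}\quad \ell>r.
\end{equation}

\begin{lemma}\label{wlem}
Let $u,v\ge0$ and $u+v=d$. If $w\in\C^d$ satisfies $p_i(w)=0$ for $u<i\le d$ and $a_i(w)=0$ for $v<i\le d$, then $w=0$.
\end{lemma}

\begin{proof}
Suppose that $w\ne0$. Let $u'$ and $v'$ be the largest indices in $[d]$ with $p_{u'}(w)\ne0$ and $a_{v'}(w)\ne0$.
Then $i=u'+v'$ satisfies $v'<i\le d$, and (\ref{newton}) reads $0=-p_{u'}(w)a_{v'}(w)$, a contradiction.
\end{proof}

Let $W=\{g\in\mathbb{R}^d:\sum_lg_l=0\}$. For $0\le u\le d/2$ put
\[
Y_u(g)=\Res(p_1^g,\ldots,p_u^g,a_1,\ldots,a_{d-u}).
\]
We call $g\in W$ {\it regular} if $Y_u(g)\ne0$ for all these $u$.

\begin{lemma}\label{ylem}
The regular points form an open subset of $W$ of full measure.
\end{lemma}

\begin{proof}
It suffices to show that no $Y_u$ vanishes identically on $W$. This is clear for $u=0$.
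For $u\ge1$, the variety $X=\{a_1=\cdots=a_{d-u}=0\}\subset\mathbb{P}^{d-1}$ has dimension $u-1$, since $a_1,\ldots,a_d$ have no common projective zero.
By (\ref{vand}), each $y\in X$ has more than $d-u\ge u$ distinct nonzero coordinates.
So $p_1^g(y)=\cdots=p_u^g(y)=0$ are $u$ independent linear conditions on $g\in\C^d$.
The pairs $(y,g)$ satisfying them form a variety of dimension $d-1$, and hence $Y_u\not\equiv0$ on $\C^d$.

For $i\le u$ the form $p_i$ lies in the ideal of $a_1,\ldots,a_{d-u}$.
By (R2), $Y_u(g)$ is unchanged when a multiple of $\mathbf{1}=(1,\ldots,1)$ is added to $g$. The lemma follows.
\end{proof}

\section{Characteristic polynomial of complete hypergraphs}
In this section we express the characteristic polynomial of $K_n^m$ by the reduced polynomial, and then show that the latter is irreducible.
We use the shifted variable
\[
c=1+(-1)^m\la.
\]
The notation $\nu\models n$ means that $\nu$ is a $d$-tuple of nonnegative integers with sum $n$, and $\binom n\nu$ is the multinomial coefficient.

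\begin{theorem}[cf. \cite{BK}]\label{product}
For $n\ge m$, the characteristic polynomial $\varphi$ of $K_n^m$ satisfies
\begin{equation}\label{prod}
\varphi(\la)^{d!}=\pm\, c^{\,d!(nd^{n-1}-H_dd^n)}\prod_{\nu\models n}R_\nu(c)^{\binom n\nu}.
\end{equation}
\end{theorem}

\begin{proof}
Let $c\ne0$, and define $a_j(x)$ for $x\in\C^n$ as in (\ref{adef}).
The $i$-th coordinate of $\A(K_n^m)x^d$ is $(-1)^d$ times the coefficient of $z^d$ in $(1-x_iz)^{-1}\prod_{l}(1-x_lz)$. Therefore
\[
\la x_i^d-(\A(K_n^m)x^d)_i=(-1)^mc\,f_i,\qquad f_i:=x_i^d+\frac1c\sum_{j=1}^da_j(x)x_i^{d-j},
\]
and $\varphi(\la)=\pm c^{nd^{n-1}}\Res(f_1,\ldots,f_n)$.

Introduce new variables $y_1,\ldots,y_d$ and the forms
\[
g_j=a_j(y)-\frac{a_j(x)}c\quad(j\in[d]),\qquad h_i=\prod_{l=1}^d(x_i-y_l)\quad(i\in[n]).
\]
We compute their resultant in two ways. Let $\alpha=\Res(a_1,\ldots,a_d)\ne0$.
As $h_i=f_i+\sum_jx_i^{d-j}g_j$, by (R2) and (R4) the resultant equals $\Res(f_1,\ldots,f_n)^{d!}\alpha^{d^n}$.

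On the other hand, by (R3) it is the product over all maps $\psi:[n]\to[d]$ of the resultants of the forms $x_i-y_{\psi(i)}$ and $g_j$.
Let $\nu_l=|\psi^{-1}(l)|$. Substituting $x_i=y_{\psi(i)}$ turns $a_j(x)$ into $a_j^\nu(y)$.
So by (R3) and (R4) the factor indexed by $\psi$ is $\alpha c^{-N}R_\nu(c)$.
Comparing the two expressions gives (\ref{prod}).
\end{proof}

\begin{coro}\label{mult}
Let $n\ge m$. Then the following hold for $K_n^m$.
\begin{enumerate}
\item The multiplicity of the eigenvalue $(-1)^d$ is $nd^{n-1}-H_dd^n+O((d-1)^n)$.
\item If $c\ne0$, then the multiplicity of $\la=(-1)^m(c-1)$ is
\[
\frac1{d!}\sum_{\nu\models n}\binom n\nu\operatorname{ord}_cR_\nu .
\]
In particular, there are $O(n^{m-2})$ distinct eigenvalues.
\item If $t=n/d$ is an integer, then $(-1)^m(t-1)$ is an eigenvalue of multiplicity at least $H_d\,n!/(t!)^d$.
\end{enumerate}
\end{coro}

\begin{proof}
By (\ref{vand}), $R_\nu(0)\ne0$ if all $\nu_l>0$. The other $\nu$ have total weight $\sum\binom n\nu\le d(d-1)^n$.
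So (1) and (2) follow from (\ref{prod}).
For (3), note that $a_j^{t\mathbf 1}\equiv ta_j$ modulo $a_1,\ldots,a_{j-1}$. By (R1) and (R2),
\begin{equation}\label{balanced}
R_{t\mathbf 1}(c)=(c-t)^N.\qedhere
\end{equation}
\end{proof}

\begin{theorem}\label{irred}
The polynomial $R_\nu(c)$ is irreducible in $\C[\nu_1,\ldots,\nu_d,c]$.
\end{theorem}

\begin{proof}
We first show that its zero set $V\subset\C^{d+1}$ is irreducible. Every component of $V$ has dimension $d$.
A point $(\nu,c)$ lies in $V$ exactly when some $y\in\mathbb{P}^{d-1}$ satisfies $a_j^\nu(y)=ca_j(y)$ for $j\in[d]$, or equivalently
\begin{equation}\label{linear}
\sum_{l=1}^d\nu_ly_l^i=P_i(ca_1(y),\ldots,ca_i(y)),\quad i\in[d].
\end{equation}
This is a linear system in $\nu$.
Stratify $\mathbb{P}^{d-1}$ according to which coordinates are zero and which are equal.
A stratum $S$ with $\ell$ distinct nonzero coordinates is irreducible of dimension $\ell-1$, and the system has rank $\ell$ on it.

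There is one stratum with $\ell=d$. On it $\nu$ is a function of $(y,c)$, so it contributes an irreducible subset of $V$.

Let $\ell<d$, and take $y\in S$ with $p_1(y)\ne0$.
The coefficient of $c^d$ on the right of (\ref{linear}) is the vector $(0,\ldots,0,p_1(y)^d)$.
It is not in the column space, because the first $\ell$ rows already have rank $\ell$.
Hence (\ref{linear}) is solvable only on a proper closed subset of $S\times\C$.
So $S$ contributes a set of dimension at most $(\ell-1)+(d-\ell)<d$.

Thus $V$ is irreducible, and $R=R_0^e$ for an irreducible $R_0$ that is monic in $c$.
To find $e$, put $\nu=t\beta$ and $c=t^d/\xi$, and let $t\to\infty$.
As $a_j^{t\beta}=t^j(-p_1^\beta)^j/j!+O(t^{j-1})$, the polynomial $c^{-N}R_\nu(c)$ in $\xi$ tends to
\[
\alpha^{-1}\Res\big(a_1,\ldots,a_{d-1},\,a_d-\xi(-p_1^\beta)^d/d!\big),
\]
which has constant term $1$ and degree at most $(d-1)!$.
The projective zeros of $a_1,\ldots,a_{d-1}$ are the $(d-1)!$ points given by the orderings $y$ of the $d$-th roots of unity, and $a_d(y)=-1$ for these orderings.
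For generic $\beta$ the corresponding $(d-1)!$ numbers $p_1^\beta(y)^d$ are distinct and nonzero.
So the limit has $(d-1)!$ simple roots.
It is also a limit of $e$-th powers, so all its roots have multiplicity divisible by $e$. Hence $e=1$.
\end{proof}

By Hilbert's irreducibility theorem \cite[Chapter 3]{Se}, the tuples $\nu$ of positive integers for which $R_\nu$ is irreducible over $\mathbb{Q}$ have density one.
Each of them gives $N$ conjugate eigenvalues of algebraic degree exactly $N$.
For $m=3,4,5,6$ this degree is $3,11,50,274$.

\begin{example}
For $m=3$ and $n=\nu_1+\nu_2$, Definition \ref{Rdef} gives
\[
R_\nu(c)=c^3+\tfrac12\big((\nu_1-\nu_2)^2-3n\big)c^2+3\nu_1\nu_2c-\tfrac12n\nu_1\nu_2,\qquad c=1-\la.
\]
This is the case treated in \cite{Zh}. For instance, the characteristic polynomial of $K_4^3$ is
$\la^4(\la-3)(\la+1)^9(\la-1)^{10}(\la^2+\la+4)^4$.
\end{example}

\section{Layers of the spectrum}
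In this section we determine the sizes of the eigenvalues of $K_n^m$. Put $t=n/d$.
The weights in (\ref{prod}) concentrate on tuples
\begin{equation}\label{nu}
\nu=t\mathbf 1+\sqrt t\,g
\end{equation}
with $g\in W$ bounded.
By (\ref{balanced}), all roots of $R_\nu$ equal $t$ when $g=0$. We shall see that they move to several different scales when $g$ is regular.
The scales are separated by doubling the number of variables.

\begin{lemma}\label{double}
For $w,y\in\C^d$ and $i\in[d]$ let
\[
F_i=p_i(w)-p_i^\nu(y),\qquad G_i=a_i(w)-ca_i(y).
\]
Then $\Res(F_1,\ldots,F_d,G_1,\ldots,G_d)=\gamma R_\nu(c)^{d!}$, where $\gamma\ne0$ depends only on $d$.
\end{lemma}

\begin{proof}
Let $F_i'=a_i(w)-a_i^\nu(y)$. Then $F_i\equiv-iF_i'$ modulo $F_1',\ldots,F_{i-1}'$.
So, up to a nonzero constant factor, we may replace $F_i$ by $F_i'$, and then $G_i$ by $G_i-F_i'=a_i^\nu(y)-ca_i(y)$.
The last forms do not involve $w$, and (R4) applies.
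\end{proof}

List the roots of $R_\nu$ in order of nondecreasing modulus.
The {\it $j$-th layer} of $R_\nu$, for $j\in[d]$, consists of the $d!/j$ roots whose positions lie in $(d!H_{j-1},\,d!H_j]$.

\begin{lemma}\label{scales}
Let $K$ be a compact set of regular points of $W$. There is a constant $C$ such that, for all large $t$ and all $\nu$ as in (\ref{nu}) with $g\in K$, every root $c$ in the $j$-th layer of $R_\nu$ satisfies
\[
C^{-1}t^{\theta_j}\le|c|\le Ct^{\theta_j}.
\]
\end{lemma}

\begin{proof}
By compactness, it suffices to prove $|c|\asymp t^{\theta_j}$ along any sequence with $t\to\infty$ and $g\to g^*$, where $g^*$ is regular.
Write $p_i^*=p_i^{g^*}$ and $h=m-j$. We have
\[
F_i=p_i(w)-tp_i(y)-\sqrt t\,p_i^g(y).
\]
Below we substitute $\rho w$ for $w$ and divide each form by a constant.
This multiplies the resultant by a nonzero constant.
Limits of forms are taken coefficientwise.

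\smallskip
{\it Case 1: $j>2h$.}
Let $\rho=t^{1/(2h)}$ and $c=\kappa\rho^j$ with $\kappa\ne0$ fixed. Then $\rho^j=t^{\theta_j}$ and $t\ll|c|$.
Modulo $G_1,\ldots,G_i$ we have $p_i(y)\equiv P_i(a_1(w)/c,\ldots,a_i(w)/c)$, and $t$ times the last form tends to zero.
So by (R2), after the substitution of $\rho w$ for $w$, the forms can be taken to be
\begin{equation}\label{large}
\rho^i\big(p_i(w)+o(1)\big)-\sqrt t\,p_i^g(y),\qquad \rho^ia_i(w)-ca_i(y).
\end{equation}
Divide them by $\rho^{\max\{i,h\}}$ and $\rho^{\max\{i,j\}}$ respectively. The limit system is
\begin{equation}\label{lim1}
\begin{array}{lll}
-p_i^*(y)\ \ (i<h), & \quad p_h(w)-p_h^*(y), & \quad p_i(w)\ \ (i>h),\\[2pt]
-\kappa a_i(y)\ \ (i<j), & \quad a_j(w)-\kappa a_j(y), & \quad a_i(w)\ \ (i>j).
\end{array}
\end{equation}
The product of the degrees is $D=(d!)^2$.
By (R1), the resultant of (\ref{lim1}) is $\kappa^{DH_{j-1}}\Lambda(\kappa)$, where $\Lambda$ is the resultant obtained by deleting $\kappa$ from the forms with $i<j$, and $\deg\Lambda\le D/j$.

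We claim that $\Lambda(0)\ne0$ and $\deg\Lambda=D/j$.
For $\Lambda(0)$, the middle form of the second row becomes $a_j(w)$.
A common zero then has $w=0$ by Lemma \ref{wlem} with $(u,v)=(h,j-1)$.
It follows that $y$ is a zero of $p_1^*,\ldots,p_h^*,a_1,\ldots,a_{j-1}$, so $y=0$ as $Y_h(g^*)\ne0$.
For the coefficient of $\kappa^{D/j}$, that form becomes $-a_j(y)$.
A common zero then has $y=0$ as $Y_{h-1}(g^*)\ne0$, and $w=0$ by Lemma \ref{wlem} with $(u,v)=(h-1,j)$.
This proves the claim.

By Lemma \ref{double}, suitable constant multiples of $R_\nu(\kappa t^{\theta_j})^{d!}$ converge to $\kappa^{DH_{j-1}}\Lambda(\kappa)$ for every $\kappa\ne0$.
The degrees are bounded, so the coefficients converge as well.
By Hurwitz's theorem, exactly $d!H_{j-1}$ roots of $R_\nu$ are $o(t^{\theta_j})$, the next $d!/j$ roots divided by $t^{\theta_j}$ approach the roots of $\Lambda$, and the remaining roots are of larger order.
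This is the assertion for the $j$-th layer.

\smallskip
{\it Case 2: $h>2j$.}
Let $\rho=t^{1/h}$ and $c=\kappa\sqrt t\,\rho^j=\kappa t^{\theta_j}$ with $\kappa\ne0$ fixed. Now $|c|\ll t$.
Modulo $F_l$ we have
\[
p_l(y)\equiv\pi_l:=t^{-1}p_l(w)-t^{-1/2}p_l^g(y).
\]
So we may replace $G_i$ by $a_i(w)-cQ_i(\pi_1,\ldots,\pi_i)$.
Substitute $\rho w$ for $w$ and expand $cQ_i$.
The terms that involve $w$ have coefficients $O(|c|\rho^i/t)=o(\rho^i)$.
The terms with at least two factors $p_l^g(y)$ and no $w$ have coefficients $O(|c|/t)=o(\rho^j)$.
The only other term is $\kappa\rho^jp_i^g(y)/i$.
After the same divisions as in Case 1, the limit system is
\[
\begin{array}{lll}
-p_i(y)\ \ (i<h), & \quad p_h(w)-p_h(y), & \quad p_i(w)\ \ (i>h),\\[2pt]
-\frac\kappa i\,p_i^*(y)\ \ (i<j), & \quad a_j(w)-\frac\kappa j\,p_j^*(y), & \quad a_i(w)\ \ (i>j).
\end{array}
\]
Its resultant is again $\kappa^{DH_{j-1}}\Lambda(\kappa)$ with $\deg\Lambda\le D/j$.
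Recall that $p_1,\ldots,p_r$ and $a_1,\ldots,a_r$ have the same zeros.
So $\Lambda(0)\ne0$, by Lemma \ref{wlem} with $(h,j-1)$ and $Y_{j-1}(g^*)\ne0$.
The coefficient of $\kappa^{D/j}$ is nonzero, by $Y_j(g^*)\ne0$ and Lemma \ref{wlem} with $(h-1,j)$.
We conclude as in Case 1.

\smallskip
{\it Case 3: $m/3\le j\le2m/3$.}
Let $v=\lfloor2m/3\rfloor$ and $u=d-v\le d/2$.
We first show that the roots in the first $v$ layers are $O(t)$.
Otherwise, along a subsequence there is such a root $c$ with $t\ll|c|$.
If $u\ge1$, then Case 1 for the layer $v+1$ also gives $|c|\ll t^{(v+1)/(2u)}$.
Since $v\le2(u+1)$, these bounds imply
\[
\max\{t^{1/(2u+2)},|c|^{1/(v+1)}\}\ll\min\{t^{1/(2u)},|c|^{1/v}\},
\]
where the term $t^{1/(2u)}$ is omitted if $u=0$.
Let $\rho$ be the geometric mean of the two sides. Then
\[
\rho^u\ll\sqrt t\ll\rho^{u+1},\qquad\rho^v\ll|c|\ll\rho^{v+1}.
\]
As $t\ll|c|$, the reduction (\ref{large}) is valid. After normalization, those forms tend to
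\[
p_i^*(y)\ \ (i\le u),\qquad p_i(w)\ \ (i>u),\qquad a_i(y)\ \ (i\le v),\qquad a_i(w)\ \ (i>v).
\]
These have no common nonzero zero, by Lemma \ref{wlem} and $Y_u(g^*)\ne0$.
Hence $R_\nu(c)\ne0$ for large $t$, a contradiction.

For the lower bound we use the product of all roots.
By (R2), $R_\nu(0)$ is a constant multiple of $\Res(p_1^\nu,\ldots,p_d^\nu)$, so it is homogeneous of degree $N$ in $\nu$.
As $\nu/t\to\mathbf 1$, (\ref{balanced}) gives $|R_\nu(0)|\asymp t^N$.
For $i<m/3$ we have
\[
\frac{\theta_i-1}{i}+\frac{\theta_{m-i}-1}{m-i}=\Big(\frac1{m-i}-\frac1{2i}\Big)+\Big(\frac1{2i}-\frac1{m-i}\Big)=0.
\]
So the product of the moduli of the roots in Cases 1 and 2 is $\asymp t^M$, where $M$ is their number.
The product of the moduli of the other $N-M$ roots is therefore $\asymp t^{N-M}$.
Each of them is $O(t)$, so each has modulus $\asymp t$.
\end{proof}

\begin{theorem}\label{layers}
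Let $m\ge3$, and let $\la_1,\la_2,\ldots$ be the eigenvalues of $K_n^m$ in order of nonincreasing modulus.
Fix $j\in[d]$ and a real number $\tau$ with
\[
H_d-H_j<\tau<H_d-H_{j-1}.
\]
Then, as $n\to\infty$,
\[
|\la_{\lceil\tau d^n\rceil}|\asymp n^{\theta_j},
\]
where $\theta_j$ is given by (\ref{theta}) and the implied constants depend on $m$ and $\tau$.
All but $(H_d+o(1))d^n$ of the eigenvalues equal $(-1)^d$.
\end{theorem}

\begin{proof}
The last statement is Corollary \ref{mult}(1).
By (\ref{prod}), each root $c\ne0$ of $R_\nu$ contributes $\binom n\nu/d!$ to the multiplicity of an eigenvalue of modulus $|c-1|$.
Choose $\nu$ at random with probability $d^{-n}\binom n\nu$.
By the central limit theorem, the vector $g$ in (\ref{nu}) converges in distribution to a standard Gaussian vector on $W$.
So by Lemma \ref{ylem}, for every $\varepsilon>0$ there is a compact set $K$ of regular points such that $g\in K$ with probability at least $1-\varepsilon$ for all large $n$.

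Apply Lemma \ref{scales}, and note that $0<\theta_1\le\cdots\le\theta_d$.
For a suitable constant $C$, at least $(1-\varepsilon)(H_d-H_{j-1})d^n$ eigenvalues have modulus at least $n^{\theta_j}/C$.
Likewise, at most $(H_d-H_j+\varepsilon H_d)d^n$ eigenvalues have modulus greater than $Cn^{\theta_j}$.
The result follows by taking $\varepsilon$ small.
\end{proof}

\begin{coro}\label{top}
Let $m\ge4$, and let $\la$ be chosen uniformly from the $d^{n-1}$ eigenvalues of $K_n^m$ of largest modulus.
Then $d!\,\la/n^{d/2}$ converges in distribution to $Z^d$, where $Z$ is a standard complex Gaussian variable.
\end{coro}

\begin{proof}
The layer $j=d$ falls under Case 1 with $h=1$, and $\theta_d=d/2>\theta_{d-1}$.
So, up to $o(d^n)$ exceptions, the eigenvalues in question are those coming from the $d$-th layers.

At a nonzero solution of (\ref{lim1}) with $\kappa\ne0$, we can scale $y$ to be an ordering of the $d$-th roots of unity.
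Then $a_d(y)=-1$ and $a_d(w)=(-p_1^*(y))^d/d!$.
Hence the roots of $\Lambda$ are the numbers $(-1)^mp_1^*(y)^d/d!$.
For almost every $g^*\in W$ they take $(d-1)!$ distinct values, so each is the limit of exactly one scaled root of $R_\nu$.
The corresponding eigenvalue is
\[
\frac1{d!}\Big(\sum_l\nu_ly_l\Big)^d+o(n^{d/2}).
\]
Finally, $\sum_l\nu_ly_l$ is distributed as a sum of $n$ independent uniform $d$-th roots of unity. As $d\ge3$, it converges in distribution to $Z$ after division by $\sqrt n$.
\end{proof}

\begin{example}
Table \ref{tab} lists the exponents for small $m$.
For instance, $K_n^4$ has about $3^n/3$ eigenvalues of order $n^{3/2}$, about $3^n/2$ of order $n$, and about $3^n$ of order $n^{5/6}$.
Up to $o(3^n)$ exceptions, all its other eigenvalues equal $-1$.

\begin{table}[ht]
\caption{Exponents of the layers of $K_n^m$}\label{tab}
\renewcommand\arraystretch{1.3}
\noindent\[
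\begin{array}{|c|l|}
\hline
m & \theta_1,\ldots,\theta_{m-1}\\
\hline 3 & 1,\ 1\\
\hline 4 & 5/6,\ 1,\ 3/2\\
\hline 5 & 3/4,\ 1,\ 1,\ 2\\
\hline 6 & 7/10,\ 1,\ 1,\ 1,\ 5/2\\
\hline 7 & 2/3,\ 9/10,\ 1,\ 1,\ 5/4,\ 3\\
\hline
\end{array}
\]
\end{table}
\end{example}

\section{Perturbations of the all-ones tensor}
Theorem \ref{layers} leaves out $o(d^n)$ eigenvalues, among them all those of order $n^d$.
In this section we locate these by comparison with $\J$.
Let $U$ be the group of $d$-th roots of unity, acting on $U^n$ by scalar multiplication, and let $s(x)=\sum_ix_i$.
Cooper and Dutle \cite{CD2} proved that
\begin{equation}\label{specJ}
\varphi_\J(\la)=\la^{(n-1)d^{n-1}}\prod_{\omega\in U^n/U}\big(\la-s(\omega)^d\big).
\end{equation}
We show that each eigenvector $\omega$ with $|s(\omega)|$ large survives a perturbation.
Two tensors are said to have {\it $r$-close spectra} if there is a bijection between their eigenvalues, counted with multiplicity, that moves each eigenvalue by at most $r$.

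\begin{theorem}\label{weyl}
Let $\E$ be a complex tensor of order $m$ and dimension $n$ with $\|\E\|\le\eta$, where $0<\eta\le n^d$.
Then $\J$ and $\J+\E$ have $r$-close spectra, where
\[
r=2\cdot12^d\,(n\eta)^{d/(d+1)}.
\]
\end{theorem}

\begin{proof}
By Lemma \ref{generic} and the continuity of roots, we may assume that every eigenvalue of $\J+\E$ is simple and has only one eigenvector up to a scalar.
Put $\sigma=(n\eta)^{1/(d+1)}$, so that $\eta=\sigma^{d+1}/n\le\sigma^d$.
Let $z_i(x)=(\E x^d)_i/s(x)^d$. For $\omega\in U^n$ consider the map
\[
\Phi_\omega(x)_i=\omega_i\big(1+z_i(x)\big)^{1/d},\quad i\in[n],
\]
with the principal branch.
A fixed point $x$ of $\Phi_\omega$ is an eigenvector of $\J+\E$ with eigenvalue $s(x)^d$, and it determines $\omega$.
We use the bound $|(1+z)^{1/d}-1|\le|z|$ for $|z|\le\frac12$.

Call $\omega$ {\it large} if $S:=|s(\omega)|\ge6\sigma$.
For such $\omega$ let $\delta=S/(2n)\le\frac12$, and let $B_\omega=\{x:\|x-\omega\|_\infty\le\delta\}$.
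On $B_\omega$ we have $|s(x)|\ge S/2$ and $\|x\|_\infty\le\frac32$. So
\[
|z_i(x)|\le\frac{3^d\sigma^{d+1}}{nS^d}\le\frac{2\cdot3^d}{6^{d+1}}\,\delta\le\frac\delta{12}.
\]
Thus $\Phi_\omega$ is holomorphic on $B_\omega$ and maps it into the concentric polydisc of radius $\delta/12$.
By Cauchy's estimate along complex lines, it has Lipschitz constant at most $\frac16$ in the maximum norm on the concentric polydisc of radius $\delta/2$.
Hence it has a unique fixed point $x^\omega$ in $B_\omega$.
We have $|s(x^\omega)-s(\omega)|\le3^d\sigma^{d+1}/S^d$, and therefore
\[
|s(x^\omega)^d-s(\omega)^d|\le d\Big(\frac{3S}2\Big)^{d-1}\frac{3^d\sigma^{d+1}}{S^d}\le(12\sigma)^d.
\]

By uniqueness, $x^{\zeta\omega}=\zeta x^\omega$ for $\zeta\in U$.
Conversely, suppose that $x^{\omega'}=\zeta x^\omega$ for some $\zeta\in\C$.
The two eigenvalues then agree, so $\zeta\in U$ and $\omega'=\zeta\omega$.
Hence distinct large orbits give non-proportional eigenvectors, and so give distinct eigenvalues.

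Now let $\la$ be any eigenvalue of $\J+\E$ with $|\la|\ge(12\sigma)^d$, and take an eigenvector with $\|x\|_\infty=1$.
The equation at a coordinate of modulus $1$ gives $|s(x)|^d\ge|\la|-\eta\ge|\la|/2$.
So we can rescale $x$ to have $s(x)^d=\la$ and $\|x\|_\infty^d\le2$. Then
\[
x_i^d=1+z_i(x),\qquad|z_i(x)|\le\frac{2\eta}{(12\sigma)^d}\le\min\Big\{\frac12,\frac\sigma n\Big\}.
\]
Thus $x$ is a fixed point of some $\Phi_\omega$, and $\|x-\omega\|_\infty\le\sigma/n$.
It follows that $|s(\omega)|\ge11\sigma$ and $x\in B_\omega$. So $\omega$ is large and $x=x^\omega$.

Match $s(\omega)^d$ with $s(x^\omega)^d$ for each large orbit.
The unmatched eigenvalues of $\J+\E$ have modulus less than $(12\sigma)^d$.
By (\ref{specJ}), those of $\J$ have modulus less than $(6\sigma)^d$.
They are equal in number, and any bijection between them completes the proof.
\end{proof}

Let $G^m(n,p)$ be the random $m$-uniform hypergraph in which each edge is present independently with probability $p$.
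Cooper \cite{Co} bounded the spectral radius of its centered adjacency tensor. We need a bound on the norm $\|\cdot\|$ instead.

\begin{coro}\label{cooper}
Let $m\ge3$ and $0<p<1$ be fixed.
\begin{enumerate}
\item The tensors $\A(K_n^m)$ and $\J/d!$ have $O(n^{d^2/m})$-close spectra.
\item With probability tending to $1$, the tensors $\A(G^m(n,p))$ and $p\J/d!$ have $O(n^{\beta})$-close spectra, where $\beta=5/3$ if $m=3$ and $\beta=d^2/m$ if $m\ge4$.
\end{enumerate}
In both cases the error is $o(n^{m-1})$.
\end{coro}

\begin{proof}
The tensor $d!\A(K_n^m)-\J$ has entries $0$ and $-1$, and only $O(n^{d-1})$ nonzero entries have any given first index.
So its norm is $O(n^{d-1})$, and (1) follows from Theorem \ref{weyl}.

Let $\mathcal{B}=\A(G^m(n,p))-p\A(K_n^m)$.
Each form $(\mathcal{B}x^d)_i$ is affine in every single variable, and the unit disc lies in the square with vertices $\pm\sqrt2,\pm\sqrt{-2}$.
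So $\|\mathcal{B}\|$ is at most $2^{d/2}$ times the maximum of $|(\mathcal{B}x^d)_i|$ over $i\in[n]$ and $x\in\{\pm1,\pm\sqrt{-1}\}^n$.
For fixed $i$ and $x$, the real and imaginary parts are sums of at most $n^d$ independent centered variables, each with range of length at most $1$.
By Hoeffding's inequality, each part exceeds $2n^{(d+1)/2}$ in modulus with probability at most $2e^{-8n}$.
A union bound gives $\|\mathcal{B}\|=O(n^{(d+1)/2})$ with probability tending to $1$.
Now apply Theorem \ref{weyl} to $\E=(d!/p)\A(G^m(n,p))-\J$, with $\eta=O(n^{d-1}+n^{(d+1)/2})$.
\end{proof}

\section{Conclusions}
The spectrum of the complete graph consists of the eigenvalue $-1$ and one large eigenvalue.
For $K_n^m$ the role of $-1$ is taken by $(-1)^{m-1}$, and the rest of the spectrum is governed by one irreducible polynomial $R_\nu(c)$.
At the scale $n^{m-1}$ the spectrum agrees with that of the scaled all-ones tensor.
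Below that scale it has $m-1$ layers with exponents $\theta_j$, whereas the all-ones tensor has at most $(m-1)^{n-1}$ nonzero eigenvalues, the size of the top layer alone.

Two questions are not settled here.
Corollary \ref{mult}(2) gives each multiplicity as a sum over $\nu$, but we have not classified the coincidences among the roots of the $R_\nu$ for a fixed $n$, so the exact number of distinct eigenvalues is unknown.
Also, Theorem \ref{weyl} requires one of the two tensors to be $\J$, and it does not decide \cite[Conjecture 1]{Co} for arbitrary pairs of tensors.

\end{document}
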